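# Sharp Bounds on Leptogenesis from the Triangular Ansatz with Non-zero $\theta_{13}$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The reactor angle is now precisely measured. We study the type I seesaw with a triangular Dirac mass matrix without expanding around Tri-Bimaximal mixing. An exact inequality shows that the row rescaling proposed by Benaoum cannot give the observed $\theta_{13}$ in normal ordering unless $m_1>15$ meV. For general triangular matrices and any light spectrum, we find the least upper bounds over the Majorana phases of the total and flavored CP asymmetries. With the standard efficiency factor and a thermal initial abundance, the lower triangular matrix gives the observed baryon asymmetry at $M_1=8.7\times10^{9}$ GeV, compared with $10^{13}$ GeV in that proposal. It cannot do so below $4.2\times10^{9}$ GeV. For the upper triangular matrix we determine the threshold itself, which is $1.2\times10^{9}$ GeV for the best ordering of flavors.

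## 1 Introduction

With the JUNO data, four of the six oscillation parameters are known at the percent level, and normal ordering is preferred. Table 1 lists the results of the latest NuFit analysis [1].

| Parameter | best fit | $3\sigma$ |
|---|---|---|
| $\Delta m^2_{21}$ [meV$^2$] | 74.51 | 72.41 – 76.62 |
| $\Delta m^2_{31}$ [meV$^2$] | 2514 | 2469 – 2563 |
| $\sin^2\theta_{12}$ | 0.3039 | 0.2875 – 0.3212 |
| $\sin^2\theta_{23}$ | 0.480 | 0.441 – 0.581 |
| $\sin^2\theta_{13}$ | 0.02240 | 0.02069 – 0.02400 |
| $\delta$ [degrees] | $207^{+24}_{-38}$ | 117 – 406 |

*Table 1: NuFit 7.0, normal ordering, variant ATM-IC23. Unless stated otherwise, we use these best-fit angles and splittings.*

The seesaw mechanism [2] relates these parameters to heavy neutrinos whose decays can produce the baryon asymmetry [3]. The mass terms are

$$-{\cal L}=\bar l_LM_ll_R+\bar\nu_LM_DN_R+\tfrac12\overline{N_R^c}M_RN_R+h.c.,\tag{1}$$

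with $M_l$ and $M_R={\rm diag}(M_1,M_2,M_3)$ diagonal and positive. The light neutrino mass matrix is

$$M_\nu=-M_DM_R^{-1}M_D^T=V\,{\rm diag}(m_1,m_2,m_3)V^T,\qquad V=U\,{\rm diag}(e^{i\phi_1/2},e^{i\phi_2/2},1).\tag{2}$$

Here $U$ has the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The triangular ansatz takes $M_D$ to be lower triangular ($T_L$) or upper triangular ($T_U$) in this basis.

Leptogenesis in this ansatz was studied by Branco et al. [4], mainly with additional zeros, and by Falcone [5]. Benaoum [6] rescaled the rows of the triangular matrix that gives Tri-Bimaximal (TBM) mixing. He reported agreement with oscillation data and successful leptogenesis at $M_1\sim10^{13}$ GeV.

It is known that zeros of $M_D$ can fix the Casas–Ibarra matrix [7] in terms of low-energy quantities [8, 9]. In particular, the massless limit of $T_L$ is a one-zero texture with two heavy neutrinos [8–11], in which the leptogenesis phase is tied to that of double beta decay [10]. For arbitrary $M_D$ the CP asymmetry obeys the Davidson–Ibarra bound [12], which has been refined at fixed washout [13, 14]. These bounds do not say what a given texture can reach.

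We answer that question for the triangular ansatz with three heavy neutrinos. To our knowledge, the inequality (12), the exact maxima (21)–(23) and the resulting limits on $M_1$ are new.

Section 2 reconstructs the triangular matrix for arbitrary mixing. Section 3 shows that row rescaling is insufficient for a normal hierarchical spectrum. Section 4 derives the maximal CP asymmetries and the scale of leptogenesis.

## 2 Triangular Dirac Matrix for Arbitrary Mixing

Put $M_D=iL\sqrt{M_R}$, so that $M_\nu=LL^T$, and denote the entries of $M_\nu$ by $m_{ee},m_{e\mu},\dots$ For lower triangular $L$, solving column by column gives the usual Cholesky factor,

$$L=\begin{pmatrix}\sqrt{m_{ee}}&0&0\\[1mm] \dfrac{m_{e\mu}}{\sqrt{m_{ee}}}&\dfrac{D}{\sqrt{m_{ee}D}}&0\\[3mm] \dfrac{m_{e\tau}}{\sqrt{m_{ee}}}&\dfrac{m_{ee}m_{\mu\tau}-m_{e\mu}m_{e\tau}}{\sqrt{m_{ee}D}}&\sqrt{\dfrac{\det M_\nu}{D}}\end{pmatrix},\qquad D=m_{ee}m_{\mu\mu}-m_{e\mu}^2 .\tag{3}$$

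For nonsingular $M_\nu$ a solution exists precisely when $m_{ee}D\neq0$, and it is unique up to the signs of the columns. The upper triangular solution follows by exchanging $e\leftrightarrow\tau$ and reversing the order of the columns.

The ansatz therefore accommodates any generic masses, angles and phases, including the measured $\theta_{13}$. Once these are given, only the $M_i$ remain free.

Leptogenesis will involve the first column $\ell$ of $L$:

$$T_L:\ \ \ell=\frac{(m_{ee},m_{e\mu},m_{e\tau})^T}{\sqrt{m_{ee}}},\qquad\qquad T_U:\ \ \ell=\frac{(1,0,0)^T}{\sqrt{(M_\nu^{-1})_{ee}}}.\tag{4}$$

## 3 Deviations from Tri-Bimaximal by Row Rescaling

The breaking analyzed in [6] multiplies the rows of the TBM triangular matrix by $y_1,y_4,y_6$. It gives

$$M_\nu=YM_\nu^0Y,\qquad Y={\rm diag}(y_1,y_4,y_6).\tag{5}$$

We allow $M^0_\nu$ to be any $\mu$–$\tau$ symmetric matrix and the $y_i$ to be any non-zero complex numbers. The unphysical phases can then be absorbed in $Y$, so that (2) holds.

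Small breakings of $\mu$–$\tau$ symmetry are known to be disfavored for a normal hierarchy [15]. The following argument does not assume that the breaking is small. We take $0\le m_1<m_2<m_3$ and all $U_{ei}\ne0$.

Since $(0,1,-1)^T$ is an eigenvector of $M_\nu^0$, there is a number $k$ such that

$$M_\nu x=kx',\qquad x=\frac{(0,y_6,-y_4)^T}{\sqrt{|y_4|^2+|y_6|^2}},\qquad x'=(0,x_\tau,x_\mu)^T.\tag{6}$$

The unit vectors $\xi=V^Tx$ and $\xi'=V^\dagger x'$ then satisfy $m_i\xi_i=k\xi_i'$. We have $k\neq0$, because otherwise $\xi_2=\xi_3=0$ and $x_e=V_{e1}^*\xi_1\ne0$.

Define $\vartheta,\vartheta'\in[0,\pi/2]$ by

$$\sin\vartheta=|s_{23}x_\mu+c_{23}x_\tau|=\frac{|\xi_3|}{c_{13}},\qquad \sin\vartheta'=|c_{23}x_\mu+s_{23}x_\tau|=\frac{|\xi'_3|}{c_{13}}.\tag{7}$$

It follows that $(1-|\xi_3|^2)/|\xi_3|^2=(\cot^2\vartheta+s_{13}^2)/c_{13}^2$, and likewise for the primed quantities. These angles obey three constraints.

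First, the angle $\arccos|a^\dagger b|$ between complex unit vectors satisfies the triangle inequality. The vectors $(s_{23},c_{23})$ and $(c_{23},s_{23})$ make an angle $|2\theta_{23}-\pi/2|$, so

$$\vartheta'-\vartheta\le|2\theta_{23}-\pi/2|.\tag{8}$$

Second, put $\zeta_i=V_{ei}^*\xi_i$ and $\hat m_i=m_iV_{ei}/V_{ei}^*$. The conditions $x_e=x'_e=0$ read $\sum\zeta_i=\sum\hat m_i\zeta_i=0$. Hence

$$\zeta\propto(\hat m_2-\hat m_3,\ \hat m_3-\hat m_1,\ \hat m_1-\hat m_2).$$

In particular $\xi_3\ne0$, and for $i=1,2$,

$$\left|\frac{\xi_i}{\xi_3}\right|\le\frac{m_2+m_3}{m_2-m_1}\,\frac{s_{13}}{|U_{ei}|}.$$

Adding the squares gives

$$\tan\vartheta\ge t_-\equiv\frac{m_2-m_1}{m_2+m_3}\,\frac{s_{12}c_{12}}{s_{13}}.\tag{9}$$

Third, for any $\rho$ with $1<\rho\le m_3/m_2$,

$$\frac{1-|\xi_3'|^2}{|\xi_3'|^2}=\frac{m_1^2|\xi_1|^2+m_2^2|\xi_2|^2}{m_3^2|\xi_3|^2}\le\frac1{\rho^2}\,\frac{1-|\xi_3|^2}{|\xi_3|^2}.\tag{10}$$

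This says that $\cot^2\vartheta\ge\rho^2\cot^2\vartheta'+(\rho^2-1)s_{13}^2$. Therefore

$$\tan\vartheta'\ge\rho\tan\vartheta,\qquad \tan\vartheta\le t_+\equiv\frac1{s_{13}\sqrt{\rho^2-1}}.\tag{11}$$

By (8) and (11), $|\cot2\theta_{23}|\ge g(\tan\vartheta)$, where $g(t)=(\rho-1)t/(1+\rho t^2)$. The function $g$ first increases and then decreases, so its minimum on an interval lies at an endpoint. We arrive at

$$\boxed{\,|\cot2\theta_{23}|\ \ge\ \min\{g(t_-),\,g(t_+)\}\,}\tag{12}$$

for all values of the $y_i$ and of the CP phases.

Suppose $m_1\le15$ meV. Throughout the $3\sigma$ ranges of Table 1 we may take $\rho=2.98$, and we have $t_-\ge0.093$ and $t_+\le2.48$. Since $g(0.093)>0.179$ and $g(2.48)>0.25$, Eq. (12) requires $|\cot2\theta_{23}|>0.179$. Table 1 allows at most $0.165$. In normal ordering, the texture (5) therefore needs

$$m_1>15\ {\rm meV},\qquad \textstyle\sum m_i>84\ {\rm meV}.\tag{13}$$

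This exceeds the 95% limit of 64 meV obtained in $\Lambda$CDM [16].

The analysis of [6] is carried out at $m_1\simeq0$. The case $m_1=0$ is excluded even by the $3\sigma$ ranges used there. They give $\rho=5.2$, $t_-\ge0.32$ and $t_+\le1.61$, so (12) requires $|\cot2\theta_{23}|>0.46$, while at most $0.30$ was allowed.

The disagreement comes from Eq. (25) of [6]. There the effect of a given $y_4-y_6$ on $\theta_{13}$ grows with $m_3/m_2$. It must instead vanish in that limit, since the heaviest state tends to $(0,y_4,-y_6)$. From now on we use the general matrices of Section 2.

## 4 Leptogenesis

We assume $M_1\ll M_{2,3}$ and that only $N_1$ decays contribute, as happens when the reheating temperature is well below $M_2$. We take all $m_i>0$ and treat a massless neutrino as a limit.

At one loop and to leading order in $M_1/M_{2,3}$, the asymmetry in flavor $\alpha$ is [17]

$$\epsilon_\alpha=-\frac{3M_1}{16\pi v^2}\,{\cal E}_\alpha,\qquad {\cal E}_\alpha=\sum_{j}\frac{{\rm Im}[(M_D)^*_{\alpha1}(M_D)_{\alpha j}(M_D^\dagger M_D)_{1j}]}{M_j\,(M_D^\dagger M_D)_{11}}=\frac{{\rm Im}[\ell_\alpha^*(M_\nu\ell^*)_\alpha]}{\ell^\dagger\ell},\tag{14}$$

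with $v=174$ GeV. The $j=1$ term vanishes. The washout is governed by $\tilde m_\alpha=|\ell_\alpha|^2$. We write ${\cal E}=\sum{\cal E}_\alpha$ and $\tilde m=\sum\tilde m_\alpha$.

Let $w_i=|U_{ei}|^2$ and $H=M_\nu M_\nu^\dagger$. The matrix $H$ does not depend on the Majorana phases, and $H_{ee}=\sum w_im_i^2$. Substituting (4) gives

$$T_L:\qquad \tilde m_\alpha=\frac{|m_{e\alpha}|^2}{|m_{ee}|},\qquad {\cal E}_\alpha=-\frac{{\rm Im}[m_{ee}^*\,m_{e\alpha}H_{e\alpha}]}{|m_{ee}|\,H_{ee}},\tag{15}$$

$$T_U:\qquad \tilde m=\tilde m_e=\frac1{|(M_\nu^{-1})_{ee}|},\qquad {\cal E}={\cal E}_e=\frac{{\rm Im}[m_{ee}(M_\nu^{-1})_{ee}]}{|(M_\nu^{-1})_{ee}|}.\tag{16}$$

Note that ${\cal E}_e=0$ for $T_L$.

Each of these asymmetries is a multiple of a function of the form

$$G=\frac{{\rm Im}\left[S^*\sum_iq_iu_i\right]}{|S|},\qquad S=u_1+u_2+u_3\neq0.\tag{17}$$

Here the complex numbers $q_i$ and the moduli $r_i=|u_i|>0$ are fixed, and the Majorana phases vary the relative phases of the $u_i$ freely. Using $\sum_\alpha H_{e\alpha}U_{\alpha i}=m_i^2U_{ei}$, the identifications are

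$$\begin{array}{lll}
T_L:\ G=-H_{ee}\,{\cal E}_\alpha, & u_i=m_iV_{ei}^2, & q_i=H_{e\alpha}U_{\alpha i}/U_{ei},\\
T_L:\ G=-H_{ee}\,{\cal E}, & u_i=m_iV_{ei}^2, & q_i=m_i^2,\\
T_U:\ G={\cal E}, & u_i=V_{ei}^2/m_i, & q_i=m_i^2 .
\end{array}\tag{18}$$

We now maximize $|G|$ by a convex duality argument. Subtracting a real number $\lambda$ from every $q_i$ does not change $G$, because $S^*S$ is real. Thus

$$|G|\le F(\lambda)\equiv\sum_ir_i|q_i-\lambda|\qquad\text{for all real }\lambda.\tag{19}$$

Let $\lambda_0$ minimize the convex function $F$. For every $i$ with $q_i\ne\lambda_0$, choose

$$u_i=ir_i\,\frac{(q_i-\lambda_0)^*}{|q_i-\lambda_0|}.$$

Then $-{\rm Im}\,u_i$ is the derivative of the $i$th term of $F$ at $\lambda_0$. The condition for a minimum is therefore

$$\Big|\sum_{q_i\ne\lambda_0}{\rm Im}\,u_i\Big|\le\sum_{q_j=\lambda_0}r_j ,$$

where an empty sum is zero. So the remaining phases, if there are any, can be chosen to make $S$ real. With this choice,

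$${\rm Im}\sum q_iu_i={\rm Im}\sum(q_i-\lambda_0)u_i=F(\lambda_0),$$

and $|G|=F(\lambda_0)$ provided $S\neq0$.

If $S=0$, relabel so that $r_1$ is the largest modulus, and write $u_1=r_1e^{i\psi}$. Since $|r_2-r_3|<r_1$, a small change of phases gives $u_2+u_3=-re^{i\psi}$ with $r$ slightly below $r_1$. Now rotate $u_1$ to a nearby phase $\psi'$ with $r_1\sin\psi'=r\sin\psi$. The new $S$ is real and non-zero, and $|G|\to F(\lambda_0)$ as $r\to r_1$. In all cases,

$$\sup|G|=\min_{\lambda\in\mathbb R}F(\lambda).\tag{20}$$

Combining (18) and (20) gives our main result. For any masses, mixing angles and Dirac phase,

$$T_L:\qquad \sup_{\phi_1,\phi_2}|{\cal E}_\alpha|=\frac1{H_{ee}}\min_{\lambda\in\mathbb R}\sum_im_i|U_{ei}|\,\big|H_{e\alpha}U_{\alpha i}-\lambda U_{ei}\big|,\tag{21}$$

$$T_L:\qquad \sup_{\phi_1,\phi_2}|{\cal E}|=\frac1{H_{ee}}\min_{j}\sum_iw_im_i\,|m_i^2-m_j^2|,\tag{22}$$

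$$T_U:\qquad \sup_{\phi_1,\phi_2}|{\cal E}|=\min_{j}\sum_i\frac{w_i}{m_i}\,|m_i^2-m_j^2|.\tag{23}$$

In (22) and (23) the function $F$ is piecewise linear, so its minimum lies at one of the $m_j^2$. Both signs of ${\cal E}$ occur, since $u_i\to u_i^*$ reverses it. If the rows of $M_D$ are permuted, the same formulas hold with $e$ replaced by $\mu$ or $\tau$.

In normal ordering $w_3m_3<w_2m_2$, and (22) becomes

$$\sup|{\cal E}|=\frac{s_{13}^2m_3\,\Delta m_{32}^2+\Delta m_{21}^2\min\{w_1m_1,\ w_2m_2+w_3m_3\}}{H_{ee}}.\tag{24}$$

For $m_1\to0$ only the $\theta_{13}$ term survives, a connection of the kind pointed out in [18]. It equals 34.9 meV, which is 70% of the Davidson–Ibarra value.

The inequality (19) also applies outside the ansatz. For any nonsingular $M_D$ we have $\ell^TM_\nu^{-1}\ell=1$. Setting $u_i=[(V^\dagger\ell)_i^*]^2/(\tilde m\,m_i)$ and $q_i=m_i^2$ then gives $S=1/\tilde m$ and $G={\cal E}$. In terms of the probabilities $p_i=|(V^\dagger\ell)_i|^2/\tilde m$,

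$$|{\cal E}|\le\min_j\sum_i\frac{p_i}{m_i}|m_i^2-m_j^2|\le m_{\max}-m_{\min}.\tag{25}$$

The second step follows by evaluating $F$ at $\lambda=m_{\min}m_{\max}$. The right-hand side is the bound of [12], which the middle expression refines.

We turn to the baryon asymmetry, for normal ordering. We use the standard analytic approximation for a thermal initial abundance of $N_1$ [19, 20]:

$$\eta_B=-0.96\times10^{-2}\sum_A\epsilon_A\,\kappa(K_A),\qquad K_A=\frac{\tilde m_A}{m_*},\qquad m_*=1.08\ {\rm meV},\tag{26}$$

$$\kappa(K)=\frac{2}{Kz_B}\left(1-e^{-Kz_B/2}\right),\qquad z_B=2+4K^{0.13}e^{-2.5/K}.\tag{27}$$

The index $A$ runs over the flavors that the plasma distinguishes [21]. These are $e,\mu,\tau$ for $M_1\lesssim10^9$ GeV, then $e+\mu$ and $\tau$ up to about $10^{12}$ GeV, and only the total above that. Spectator processes and running are neglected, and every value of $M_1$ below is subject to these approximations. The observed $\eta_B=6.1\times10^{-10}$ requires

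$$M_1=3.22\times10^{10}\ {\rm GeV}\times\frac{1\ {\rm meV}}{Q},\qquad Q=\sum_A{\cal E}_A\,\kappa(K_A).\tag{28}$$

For the upper triangular matrix only one flavor takes part, so the three regimes coincide. Let $N_1$ couple to flavor $\alpha$, so that $r_i=|U_{\alpha i}|^2/m_i$. Taking $j=1$ in (23) and using $\Delta m_{i1}^2\le m_i^2$, we get for every $m_1$

$$|{\cal E}|\le B_\alpha\equiv|U_{\alpha2}|^2\sqrt{\Delta m_{21}^2}+|U_{\alpha3}|^2\sqrt{\Delta m_{31}^2}.\tag{29}$$

To see how closely this can be approached at a prescribed washout $\tilde m$, consider the equation

$$r_1^2-(r_2+r_3)^2=\tilde m^{-2}.$$

Its left side diverges as $m_1\to0$ and is smaller than the right side at $m_1=|U_{\alpha1}|^2\tilde m$. It therefore has a solution in between. At that value of $m_1$ choose

$$u_1=\tilde m^{-1}-i(r_2+r_3),\qquad u_2=ir_2,\qquad u_3=ir_3 .$$

Then $S=1/\tilde m$, as required, and

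$${\cal E}=r_2\Delta m_{21}^2+r_3\Delta m^2_{31}\ge B_\alpha\sqrt{\Delta m_{21}^2}\,/m_2 .$$

At fixed $\tilde m$ we conclude that

$$B_\alpha\left(1+\frac{|U_{\alpha1}|^4\tilde m^2}{\Delta m_{21}^2}\right)^{-1/2}\le\ \sup_{m_1,\phi_1,\phi_2}{\cal E}\ \le B_\alpha.\tag{30}$$

The two sides differ by less than 0.4% for $K\le1$.

Since $\kappa\le1$ and $\kappa\to1$ as $K\to0$, the supremum of $Q$ is exactly $B_\alpha$. Numerically $B_e=3.69$ meV for any $\delta$. At $\delta=180^\circ$, which is within $1\sigma$ of the best fit, $B_\mu=27.3$ meV and $B_\tau=27.8$ meV. The thresholds are

$$T_U:\qquad \inf M_1=8.7\times10^9\ {\rm GeV}\quad(\alpha=e),\qquad \inf M_1=1.2\times10^9\ {\rm GeV}\quad(\alpha=\mu,\tau).\tag{31}$$

The second value is only 1.8 times the limit $6.4\times10^8$ GeV that (25) imposes on an unrestricted $M_D$.

Equation (30) does not involve $\kappa$, so it can be combined with any other treatment of the washout. For example, at $K=4$ the initial abundance matters little and $\kappa=0.11$. The $\tau$ texture then works at $M_1=1.1\times10^{10}$ GeV.

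For the lower triangular matrix, Eq. (15) gives

$$|{\cal E}_\alpha|\le\sqrt{\tilde m_\alpha|m_{ee}|}\;\frac{|H_{e\alpha}|}{H_{ee}}.\tag{32}$$

The off-diagonal entries satisfy

$$h^2\equiv|H_{e\mu}|^2+|H_{e\tau}|^2=(H^2)_{ee}-H_{ee}^2=\sum_{i<j}w_iw_j(\Delta m_{ji}^2)^2,$$

so $h=370.2$ meV$^2$, independently of $m_1$, $\theta_{23}$ and $\delta$. In meV units, $H_{ee}=m_1^2+78.45$ and $|m_{ee}|\le\sum w_im_i\le m_1+3.69$. Extremizing over $m_1$ gives

$$\frac{\sqrt{|m_{ee}|}}{H_{ee}}\le0.0296\ {\rm meV}^{-3/2},\qquad \tilde m=\frac{H_{ee}}{|m_{ee}|}\ge11.8\ {\rm meV},\tag{33}$$

where the extrema lie at $m_1=3.2$ and $5.9$ meV.

Because $z_B\ge2$, we always have $\sqrt K\kappa\le(1-e^{-K})/\sqrt K<0.64$. In the two-flavor regime, (33) forces one of the two $K_A$ to exceed 5.4. For that flavor, $\sqrt K\kappa\le2/(\sqrt Kz_B)<0.17$. Using ${\cal E}_e=0$, $\tilde m_\mu\le\tilde m_{e+\mu}$ and the Cauchy–Schwarz inequality,

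$$|Q|\le\sqrt{0.64^2+0.17^2}\;h\,\frac{\sqrt{m_*|m_{ee}|}}{H_{ee}}<7.6\ {\rm meV}.\tag{34}$$

With three flavors the prefactor is at most $0.64\sqrt2$. This would require $M_1>3\times10^9$ GeV, which lies outside that regime. Hence, for all $m_1$ and all phases,

$$T_L:\qquad M_1>4.2\times10^9\ {\rm GeV}.\tag{35}$$

An explicit point comes within about a factor of two of this limit. Take

$$m_1=4\ {\rm meV},\qquad \delta=180^\circ,\qquad \phi_1=60^\circ,\qquad \phi_2=150^\circ,\tag{36}$$

for which $\sum m_i=63.8$ meV. Equation (2) gives, in meV units,

$$m_{ee}=0.040+3.771i,\qquad m_{e\mu}=-8.629+0.819i,\qquad m_{e\tau}=-2.260+0.004i,$$

$$H_{ee}=94.45,\qquad H_{e\mu}=-231.0,\qquad H_{e\tau}=-289.3 .$$

The entries of (3) have comparable moduli:

$$|L_{\alpha j}|=\begin{pmatrix}1.94&0&0\\4.46&5.69&0\\1.16&4.87&3.96\end{pmatrix}{\rm meV}^{1/2}.$$

Evaluating (15) and (27) gives Table 2.

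| $A$ | ${\cal E}_A$ [meV] | $\tilde m_A$ [meV] | $\kappa(K_A)$ |
|---|---|---|---|
| $\tau$ | 6.92 | 1.355 | 0.498 |
| $e+\mu$ | 21.12 | 23.69 | 0.0124 |

*Table 2: Leptogenesis parameters at the point (36).*

Thus $Q=3.71$ meV, and the observed asymmetry is obtained with the correct sign for

$$M_1=8.7\times10^9\ {\rm GeV}.\tag{37}$$

The agreement with the first number in (31) is accidental. With the unflavored dilution factor $0.3/[K(\ln K)^{0.6}]$ used in [6], the same point would need $1.8\times10^{11}$ GeV. Of the three orders of magnitude gained over [6], about two therefore come from the texture and one from the treatment of the washout.

Finally, successful leptogenesis bounds the mass $|m_{ee}|$ measured in neutrinoless double beta decay from below. For $T_U$, Eq. (16) gives $|Q|\le|m_{ee}|$. For $T_L$ in the two-flavor regime we use the first inequality in (34). The results are

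$$T_U:\ \ |m_{ee}|\ge3.2\ {\rm meV}\left(\frac{10^{10}\,{\rm GeV}}{M_1}\right),\qquad T_L:\ \ |m_{ee}|\ge0.9\ {\rm meV}\left(\frac{10^{10}\,{\rm GeV}}{M_1}\right)^2.\tag{38}$$

## 5 Conclusion

We have treated the triangular ansatz without expanding around TBM mixing. In normal ordering, row rescaling of a $\mu$–$\tau$ symmetric texture is incompatible with oscillation data for $m_1\le15$ meV, however large the rescaling is. The general triangular matrix fits the data, and its largest CP asymmetries are given by (21)–(23). These maxima are exact in the light masses and mixing parameters, for one-loop asymmetries with hierarchical heavy neutrinos.

With the standard efficiency factor and a thermal initial abundance, both triangular forms can produce the baryon asymmetry with $M_1$ below $10^{10}$ GeV. For the upper triangular form we have determined the threshold. For the lower triangular form we have confined it between $4.2\times10^9$ and $8.7\times10^9$ GeV, and its exact position remains open.

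## References

[1] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390.

[2] P. Minkowski, Phys. Lett. B67 (1977) 421; T. Yanagida, KEK workshop proceedings (1979); M. Gell-Mann, P. Ramond and R. Slansky, in *Supergravity* (1979); R. N. Mohapatra and G. Senjanović, Phys. Rev. Lett. 44 (1980) 912.

[3] M. Fukugita and T. Yanagida, Phys. Lett. B174 (1986) 45.

[4] G. C. Branco, R. González Felipe, F. R. Joaquim, I. Masina, M. N. Rebelo and C. A. Savoy, Phys. Rev. D67 (2003) 073025.

[5] D. Falcone, Mod. Phys. Lett. A26 (2011) 1375, arXiv:1009.6175.

[6] H. B. Benaoum, arXiv:1207.1967.

[7] J. A. Casas and A. Ibarra, Nucl. Phys. B618 (2001) 171.

[8] A. Ibarra and G. G. Ross, Phys. Lett. B591 (2004) 285.

[9] G. C. Branco, M. N. Rebelo and J. I. Silva-Marcos, hep-ph/0510412.

[10] S. F. King, Phys. Rev. D67 (2003) 113010.

[11] X.-Y. Wang and Z.-h. Zhao, arXiv:2610.11789.

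[12] S. Davidson and A. Ibarra, Phys. Lett. B535 (2002) 25.

[13] T. Hambye, Y. Lin, A. Notari, M. Papucci and A. Strumia, Nucl. Phys. B695 (2004) 169.

[14] S. Dutta, arXiv:2609.20033.

[15] S. Gupta, A. S. Joshipura and K. M. Patel, arXiv:1301.7130; Z.-z. Xing and Z.-h. Zhao, arXiv:1512.04207.

[16] W. Elbers et al. (DESI Collaboration), arXiv:2503.14744.

[17] L. Covi, E. Roulet and F. Vissani, Phys. Lett. B384 (1996) 169.

[18] R. N. Mohapatra, S. Nasri and H.-B. Yu, Phys. Lett. B615 (2005) 231.

[19] W. Buchmüller, P. Di Bari and M. Plümacher, Annals Phys. 315 (2005) 305.

[20] S. Blanchet and P. Di Bari, hep-ph/0607330; arXiv:0807.0743.

[21] A. Abada, S. Davidson, F.-X. Josse-Michaux, M. Losada and A. Riotto, hep-ph/0601083; E. Nardi, Y. Nir, E. Roulet and J. Racker, hep-ph/0601084.
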